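\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theomain}{Theorem}

\DeclareMathOperator{\ricc}{Ricc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\newcommand{\tricc}{\widetilde{\ricc}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SB}{\mathbb{S}}
\newcommand{\Da}{\mathcal{D}}
\newcommand{\Ea}{\mathcal{E}}

\numberwithin{equation}{section}

\begin{document}

\title{Perturbations of Kalman-Bucy semigroups by comparison and scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main robustness theorem of Bishop, Del Moral and Pathiraja. It states that a small regularisation of the Kalman gain moves the Riccati flow and the Kalman-Bucy filter by a proportionally small amount, uniformly in time, and that the Riccati flow is likewise stable under a change of the model matrices. Each Riccati estimate is obtained by comparing one solution with a scalar multiple of another. The filter estimate follows because the covariance of the difference of the two filters is the difference of the two Riccati flows. The argument also removes the structural hypotheses on the regularisation, and shows that the covariance error is always quadratic in its size.
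\end{abstract}

\section{Introduction}

This note gives a short proof of the time-uniform robustness theorem for Riccati flows and Kalman-Bucy filters \cite{kb} due to Bishop, Del Moral and Pathiraja \cite[Theorem~1]{bdp}.

The theorem is motivated by the ensemble Kalman filter, in which the sample covariance is usually inflated, or shrunk toward a target, before it enters the gain. With infinitely many particles one is left with a Kalman-Bucy filter that uses a slightly wrong gain. The theorem says that the resulting bias does not accumulate over time, even if the signal is unstable.

The proof in \cite{bdp} starts from the Gramian bounds and the contraction inequalities of \cite{bd17}. It shows that four Gramians are stable under perturbation, and interpolates between two flows using the Fr\'echet derivative of the Riccati semigroup. It then treats the filters through a signal-tracking estimate and martingale moment inequalities. The Riccati part was refined in \cite{bd18}, of which we have seen only the abstract. Sharper contraction inequalities follow from the Floquet-type formula of \cite{floquet}. See also \cite[Section~3.2]{bdkr} for the scalar case, \cite{kh} for classical sensitivity theory, and \cite{csw} for time-uniform perturbation estimates in discrete time.

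None of these results is used below. Our main tool is one observation: multiplying a solution of the Riccati equation by a scalar $\alpha>1$ gives a supersolution with a margin of $(\alpha-1)R$, where $R$ is the signal noise covariance. Since $R>0$, this margin absorbs any small change of the drift. The Riccati estimates therefore require no stability theory. The filter estimate needs, in addition, one covariance computation and one use of Gronwall's inequality.

The ingredients are known. The comparison principle for Riccati equations is classical \cite{afij}. Gaubert and Qu \cite[Section~3]{gq} compare a solution with scalar multiples of another solution, or of a fixed point, to obtain contraction in Thompson's metric; for Riccati equations such contraction goes back to \cite{lw,ll}. Theirs is the closest earlier work to Section~\ref{sec-ricc}, and Proposition~\ref{prop-nominal} is an estimate of their type. We apply the device to solutions of two \emph{different} equations. Lemma~\ref{lem-cov} is the orthogonality principle of linear estimation \cite{am}, and Lemma~\ref{lem-exp} is the usual roughness argument for exponential stability \cite{coppel}. Our contribution is the choice of scalar factors and the resulting proof.

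{\small
\setcounter{tocdepth}{2}
\tableofcontents
}

\subsection{Some background notation}

We write $\SB_r$ for the real symmetric $r\times r$ matrices, with the Loewner order, and $\SB_r^+$ for the positive semi-definite ones. The identity is $I$, a prime denotes transposition, and $\Vert\cdot\Vert$ is the Euclidean or the spectral norm. We set $a_+=\max(a,0)$.

The transition matrix $\Ea_{s,t}$ of a continuous matrix path $M_t$ solves $\partial_t\Ea_{s,t}=M_t\Ea_{s,t}$ with $\Ea_{s,s}=I$. The letter $c$ denotes finite constants that depend only on the model introduced next.

\subsection{Kalman-Bucy filters and their perturbations}

The signal $X_t\in\RR^r$ and the observation $Y_t$ satisfy
$$
dX_t=AX_t\,dt+R^{1/2}\,dW_t,\qquad dY_t=CX_t\,dt+\Sigma^{1/2}\,dV_t .
$$
Here $(W,V)$ is a standard Brownian motion independent of $X_0$. As in \cite{bdp}, we assume throughout that $R>0$, that $\Sigma>0$, and that $(A,C)$ is observable. Put $S=C'\Sigma^{-1}C$, and let $\phi_t(Q)$ be the flow, started at $Q\in\SB_r^+$, of the drift
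$$
\ricc(Q)=AQ+QA'+R-QSQ .
$$
We consider two kinds of perturbation.

\paragraph{Perturbations of the gain.}
Let $B(\epsilon)$ be the set of continuous maps $\pi:\SB_r^+\to\SB_r^+$ such that $\Vert\pi(Q)-Q\Vert\le\epsilon$ for all $Q$. The regularised Riccati drift is
\begin{align}
\ricc^\pi(Q)&=(A-\pi(Q)S)\,Q+Q\,(A-\pi(Q)S)'+R+\pi(Q)S\pi(Q)\label{ricc-pi}\\
&=\ricc(Q)+(\pi(Q)-Q)\,S\,(\pi(Q)-Q).\label{square}
\end{align}
We let $\phi^\pi_t(Q)$ be any solution of the associated equation started at $Q$. One exists for all times (Section~\ref{sec-pert}), and we do not need uniqueness. The regularised filter $\psi^\pi_{s,t}(x,Q)$, $t\geq s$, is the solution of
\begin{equation}\label{filter}
d\psi_t=A\psi_t\,dt+\pi\big(\phi^\pi_{t-s}(Q)\big)\,C'\Sigma^{-1}\,(dY_t-C\psi_t\,dt),\qquad\psi_s=x .
\end{equation}
The choice $\pi=id$ gives the Kalman-Bucy filter $\psi_{s,t}(x,Q)$.

\paragraph{Perturbations of the model.}
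Let $(\widetilde A,\widetilde R,\widetilde S)$ be a second triple with $\widetilde R,\widetilde S\in\SB_r^+$. Denote its Riccati drift by $\tricc$ and its flow by $\widetilde\phi_t$, and set
$$
\gamma=\Vert\widetilde A-A\Vert+\Vert\widetilde R-R\Vert+\Vert\widetilde S-S\Vert .
$$

\subsection{Some background results}

We use one textbook fact about Riccati equations \cite{lr}. A proof is recalled in the Appendix.

\begin{prop}\label{prop-are}
Suppose that $R>0$, $S\geq0$, and that the matrices $SA^k$, $0\le k<r$, have no common non-zero null vector. Then $\ricc$ has exactly one zero $P$ in $\SB_r^+$, and $P>0$.
\end{prop}

The null vector condition is the observability of $(A,C)$. We let $-\beta$ be the largest real part of an eigenvalue of $A-PS$. We shall see in Section~\ref{sec-nominal} that $\beta>0$.

\subsection{Statement of the main results}\label{sec-statement}

\begin{theomain}\label{main}
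There are constants $c<\infty$ and $\gamma_0>0$, depending only on $(A,R,S)$, such that the following hold for all $Q\in\SB_r^+$ and $0\le s\le t$.
\begin{enumerate}
\item[(a)] For any $\epsilon\geq0$ and $\pi\in B(\epsilon)$, with $\theta=\epsilon^2\Vert S\Vert\Vert R^{-1}\Vert$, we have
\begin{equation}\label{main-a}
\phi_t(Q)\le\phi^\pi_t(Q)\le(1+\theta)\,\phi_t(Q)
\quad\mbox{and}\quad
\Vert\phi^\pi_t(Q)-\phi_t(Q)\Vert\le c\,(1+\Vert Q\Vert)\,\epsilon^2 .
\end{equation}
\item[(b)] If $\gamma\le\gamma_0$, then $\widetilde\phi$ is defined for all times and has a unique fixed point $\widetilde P\in\SB_r^+$. Moreover,
\begin{equation}\label{main-b}
\Vert\widetilde\phi_t(Q)-\phi_t(Q)\Vert\le c\,\gamma\,\big[1+(c\Vert Q\Vert-t)_+\big]^3
\quad\mbox{and}\quad
\Vert\widetilde P-P\Vert\le c\,\gamma .
\end{equation}
\item[(c)] For any $\nu\in\,]0,\beta[$ there is a $\delta>0$, depending only on $(A,R,S,\nu)$, such that for any $\epsilon\le\delta$, $\pi\in B(\epsilon)$, $x\in\RR^r$ and $n\geq1$,
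\begin{equation}\label{main-c}
\EE\Big[\Vert\psi^\pi_{s,t}(x,Q)-\psi_{s,t}(x,Q)\Vert^{2n}\,\Big|\,X_s\Big]^{\frac1{2n}}
\le\epsilon\,\chi\,\Big[\sqrt n+e^{-\nu(t-s)}\Vert X_s-x\Vert\Big].
\end{equation}
The finite constant $\chi$ depends only on $(A,R,S)$, $\nu$ and $\Vert Q\Vert$.
\end{enumerate}
\end{theomain}

Theorem~1 of \cite{bdp} is stated informally, and Theorems~2.6 and~3.2 of that paper are its precise form. All three are contained in Theorem~\ref{main}, as we now check.

\begin{itemize}
\item \emph{Theorem~2.6 of \cite{bdp}} concerns triples $(A_\pi,R_\pi,S_\pi)$ that satisfy a condition $\rm(H)_2$. This condition says that, for any $a,\alpha\in\,]0,1[$ and all $\pi$ close enough to $id$,
$$
\Vert A_\pi-A\Vert\le a,\qquad \alpha R\le R_\pi\le\alpha^{-1}R,\qquad\alpha S\le S_\pi\le\alpha^{-1}S .
$$
Then $\gamma\le a+(\alpha^{-1}-1)(\Vert R\Vert+\Vert S\Vert)$, so (b) applies near $id$. The bounds claimed there are $[\chi_1+e^{-4\nu t}\chi_2(\Vert Q\Vert)]\,\gamma$ for the flows and $\chi_1\gamma$ for the fixed points. They follow from (\ref{main-b}) for every $\nu>0$, because
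$$
\big[1+(y-t)_+\big]^3\le1+(1+y)^3e^{4\nu y}\,e^{-4\nu t}\qquad(y,t\geq0).
$$
Under the further condition $\rm(H)_0$ of \cite{bdp}, this triple satisfies $\ricc\le\ricc^\pi\le\tricc$. Lemma~\ref{lem-main}(i) below then gives $\phi_t\le\phi^\pi_t\le\widetilde\phi_t$, so the same bound holds for $\phi^\pi_t-\phi_t$.

\item \emph{Theorem~3.2 of \cite{bdp}} is (\ref{main-c}) with the slower rate $(1-\epsilon)\nu$, under $\rm(H)_0$ and $\rm(H)_2$. The number $\nu$ used there satisfies $\sup_t e^{2\nu t}\Vert e^{t(A-PS)}\Vert<\infty$. Hence $\nu\le\beta/2$, and (c) applies.

\item \emph{Theorem~1 of \cite{bdp}} asserts time-uniform bounds of order $\epsilon$ for the covariances and $\sqrt n\,\epsilon$ for the filters, with $X_0$ Gaussian. The first follows from (\ref{main-a}). The second follows by integrating (\ref{main-c}) over $X_0$, using the Gaussian moment bound (\ref{gauss}). As in the precise statements of \cite{bdp}, the bounds depend on the initial condition $(x,Q)$. Section~\ref{sec-app} shows that they must.
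\end{itemize}

Parts (a) and (c) require neither $\rm(H)_0$ nor $\rm(H)_2$. The order $\epsilon^2$ in (a) was found in \cite{bdp} for the inflation and shrinkage examples, and holds here for every $\pi$. The entropy, Wasserstein and projection results of \cite{bdp} are separate statements, which we do not discuss.

\section{Riccati semigroups}\label{sec-ricc}

\subsection{Comparison and scaling}

In this subsection $(A,R,S)$ may be any triple with $R,S\in\SB_r^+$. Paths are locally Lipschitz functions of time, and relations between their derivatives hold almost everywhere. The \emph{defect} of a path $Z$ in $\SB_r$ is
$$
\Da(Z)_t=\dot Z_t-\ricc(Z_t).
$$

\begin{lem}\label{lem-main}
Let $U$ and $Z$ be paths in $\SB_r$, and let $\alpha$ be a scalar path.
\begin{enumerate}
\item[(i)] If $U_0\le Z_0$ and $\Da(U)\le\Da(Z)$, then $U\le Z$.
\item[(ii)] If $\alpha\geq1$, then
$$
\Da(\alpha Z)\geq\alpha\,\Da(Z)+\dot\alpha\,Z+(\alpha-1)\,R .
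$$
If $0\le\alpha\le1$, the reverse inequality holds.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Delta=Z-U$, $F=\Da(Z)-\Da(U)$ and $M=A-\frac12(Z+U)S$. Then $\dot\Delta=M\Delta+\Delta M'+F$. With $\Ea$ the transition matrix of $M$, this gives
\begin{equation}\label{duhamel}
\Delta_t=\Ea_{0,t}\,\Delta_0\,\Ea_{0,t}'+\int_0^t\Ea_{u,t}\,F_u\,\Ea_{u,t}'\,du ,
\end{equation}
and (i) follows. For (ii), expand the definition to get
\[
\Da(\alpha Z)=\alpha\,\Da(Z)+\dot\alpha\,Z+(\alpha-1)\,R+\alpha(\alpha-1)\,ZSZ .\qedhere
\]
\end{proof}

The zero path has defect $-R\le0$, so a solution that starts in $\SB_r^+$ stays there. Each upper bound below holds at first on the maximal interval of existence. It then rules out blow-up, and so holds for all times.

\subsection{The nominal flow}\label{sec-nominal}

It is convenient to use coordinates in which $P=I$, a normalisation also mentioned in \cite{floquet}. With $T=P^{-1/2}$, replace
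$$
(A,R,S,Q)\quad\mbox{by}\quad(TAT^{-1},\,TRT,\,T^{-1}ST^{-1},\,TQT),
$$
transform the second triple in the same way, and replace $\pi$ by $T\pi(T^{-1}\cdot\,T^{-1})T$. Each Riccati solution $Z_t$ becomes $TZ_tT$, and $A-ZS$ becomes $T(A-ZS)T^{-1}$. The Loewner order and $\beta$ are unchanged. All norms, including $\epsilon$ and $\gamma$, change by factors that are bounded above and below in terms of $P$. Estimates with unspecified model constants may therefore be proved in these coordinates.

When $P=I$ we set
$$
\rho=\lambda_{\min}(R)/6 .
$$
The equation $\ricc(I)=0$ reads $(A-S)+(A-S)'=-(R+S)$. The right side is negative definite, so $\beta>0$.

\begin{prop}\label{prop-nominal}
Suppose that $P=I$. For any $Q\in\SB_r^+$ and $t\geq0$,
$$
(1-e^{-\rho t})\,I\le\phi_t(Q)\le(1+\Vert Q\Vert e^{-\rho t})\,I .
$$
\end{prop}

\begin{proof}
Both scalar factors solve $\dot\alpha=-\rho(\alpha-1)$, so that $\dot\alpha I+(\alpha-1)R=(\alpha-1)(R-\rho I)$. Since $\Da(I)=0$, Lemma~\ref{lem-main}(ii) shows that the upper path has defect $\geq0$ and the lower path has defect $\le0$. The three paths are correctly ordered at $t=0$, so Lemma~\ref{lem-main}(i) applies.
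\end{proof}

In particular, in the original coordinates,
\begin{equation}\label{bounded}
\Vert\phi_t(Q)\Vert\le c\,(1+\Vert Q\Vert).
\end{equation}

\subsection{Perturbation-type models}\label{sec-pert}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
No normalisation is needed here. By (\ref{square}) and Lemma~\ref{lem-main}(ii),
$$
\Da(\phi)=0\le\Da(\phi^\pi)\le\epsilon^2\Vert S\Vert\,I\le\theta R\le\Da\big((1+\theta)\phi\big).
$$
Lemma~\ref{lem-main}(i) gives $\phi\le\phi^\pi\le(1+\theta)\phi$. The norm estimate follows from (\ref{bounded}).
\end{proof}

This argument also shows that $\phi^\pi$ exists. Extend $\pi-id$ to $\SB_r$ by composing it with the orthogonal projection onto $\SB_r^+$, and take a Peano solution for the drift (\ref{square}). It stays between $\phi$ and $(1+\theta)\phi$, so it is non-negative and global.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Take $P=I$ and $\gamma\le\rho$, so that $R$ and $\widetilde R$ are both $\geq5\rho I$. Set
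$$
m_t=\max\,(2,\ \Vert Q\Vert-\rho t),\qquad\mbox{so that}\qquad-\rho\le\dot m\le0 .
$$
We prove the explicit estimate
\begin{equation}\label{explicit}
\Vert\widetilde\phi_t(Q)-\phi_t(Q)\Vert\le\frac{\gamma\,m_t^3}{3\rho}.
\end{equation}

\emph{Step 1: both flows lie between $0$ and $mI$.} Let $\widetilde\Da$ be the defect for the second triple. Since $\ricc(I)=0$, we have $\Vert\widetilde\Da(I)\Vert\le2\gamma\le2\rho$. By Lemma~\ref{lem-main}(ii),
$$
\widetilde\Da(mI)\geq\big[-2\rho m-\rho+5\rho(m-1)\big]\,I=3\rho\,(m-2)\,I\geq0 .
$$
As $Q\le m_0I$, Lemma~\ref{lem-main}(i) gives $0\le\widetilde\phi\le mI$. The nominal flow is the case $\gamma=0$.

\emph{Step 2: each flow lies below a multiple of the other.} Since $m\geq2$, we have $\Vert\tricc(Z)-\ricc(Z)\Vert\le\gamma m^2$ whenever $\Vert Z\Vert\le m$. Take $\alpha=1+\gamma m^2/(3\rho)$. By Lemma~\ref{lem-main}(ii) and Step~1,
$$
\Da(\alpha\phi)\geq\dot\alpha\,\phi+(\alpha-1)R\geq\frac{\gamma}{3\rho}\,\big[-2\rho m^2+5\rho m^2\big]\,I=\gamma m^2I\geq\Da(\widetilde\phi).
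$$
Hence $\widetilde\phi\le\alpha\phi$. The same computation with the two triples exchanged gives $\phi\le\alpha\widetilde\phi$. Therefore $\pm(\widetilde\phi-\phi)\le(\alpha-1)\,mI$, which is (\ref{explicit}). In the original coordinates this is the first estimate in (\ref{main-b}).

Finally, the null vector condition in Proposition~\ref{prop-are} is open. For small $\gamma_0$, that proposition thus provides the unique fixed point $\widetilde P$. Take $Q=\widetilde P$ in (\ref{explicit}) and let $t\to\infty$. Proposition~\ref{prop-nominal} gives $\Vert\widetilde P-I\Vert\le8\gamma/(3\rho)$.
\end{proof}

\section{Kalman-Bucy stochastic flows}

Fix $\pi\in B(\epsilon)$ and $Q\in\SB_r^+$, and write
$$
P_t=\phi_t(Q),\qquad K_t=\pi\big(\phi^\pi_t(Q)\big).
$$
Let $E_{s,t}$ and $E^\pi_{s,t}$ be the transition matrices of $A-P_tS$ and $A-K_tS$. In this section $X_0$ may have any law. We split the difference of the two filters into a Gaussian term, which is controlled by Theorem~\ref{main}(a), and a transient term.

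\subsection{A covariance identity}

\begin{lem}\label{lem-cov}
We have
\begin{equation}\label{split}
\psi^\pi_{0,t}(x,Q)-\psi_{0,t}(x,Q)=(E^\pi_{0,t}-E_{0,t})\,(x-X_0)+N_t ,
\end{equation}
where $N_t$ is a centred Gaussian vector, independent of $X_0$, with $\cov(N_t)\le\phi^\pi_t(Q)-\phi_t(Q)$. If $X_0$ is Gaussian with mean $x$ and covariance $Q$, then (\ref{split}) has covariance exactly $\phi^\pi_t(Q)-\phi_t(Q)$.
\end{lem}

\begin{proof}
By (\ref{filter}), the error $z^\pi_t=\psi^\pi_{0,t}(x,Q)-X_t$ solves
$$
dz^\pi_t=(A-K_tS)\,z^\pi_t\,dt+K_tC'\Sigma^{-1/2}\,dV_t-R^{1/2}\,dW_t,\qquad z^\pi_0=x-X_0 .
$$
The error $z_t$ of the Kalman-Bucy filter solves the same equation with $P_t$ in place of $K_t$. Variation of constants gives (\ref{split}), where $N_t$ is the integral of a deterministic function against $(W,V)$. In particular the law of $N_t$ does not depend on that of $X_0$.

We may therefore take $X_0$ Gaussian with mean $x$ and covariance $Q$. By It\^o's formula, $G_t=\EE[z^\pi_tz_t']$ solves the linear equation
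$$
\dot G_t=(A-K_tS)\,G_t+G_t\,(A-P_tS)'+R+K_tSP_t,\qquad G_0=Q .
$$
At $G_t=P_t$ the right side equals $\ricc(P_t)$, so $\EE[z^\pi_tz_t']=P_t$. The case $\pi=id$ gives $\EE[z_tz_t']=P_t$. Similarly, $\EE[z^\pi_t(z^\pi_t)']$ solves this linear equation with $P_t$ replaced by $K_t$, and so equals $\phi^\pi_t(Q)$ by (\ref{ricc-pi}). Consequently
$$
\EE\big[(z^\pi_t-z_t)(z^\pi_t-z_t)'\big]=\phi^\pi_t(Q)-P_t .
$$
The two terms on the right of (\ref{split}) are independent, so this matrix dominates $\cov(N_t)$.
\end{proof}

\subsection{Exponential semigroup estimates}

\begin{lem}\label{lem-exp}
For any $\nu\in\,]0,\beta[$ there is a $\delta>0$, depending only on $(A,R,S,\nu)$, such that for $\epsilon\le\delta$ and $t\geq0$,
$$
\Vert E^\pi_{0,t}-E_{0,t}\Vert\le\epsilon\,\chi\,e^{-\nu t}.
$$
The constant $\chi$ depends only on $(A,R,S)$, $\nu$ and $\Vert Q\Vert$.
\end{lem}

\begin{proof}
Take $P=I$ and $\epsilon\le1$. Put $q=1+\Vert Q\Vert$ and $c_1=1+\Vert S\Vert\Vert R^{-1}\Vert$. Theorem~\ref{main}(a) gives $\Vert K_t-P_t\Vert\le\epsilon+\theta\Vert P_t\Vert$. With Proposition~\ref{prop-nominal}, this yields
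\begin{equation}\label{gain}
\Vert K_t-P_t\Vert\le c_1q\,\epsilon\qquad\mbox{and}\qquad\Vert K_t-I\Vert\le c_1\,(\epsilon+q\,e^{-\rho t}).
\end{equation}
Choose $\mu\in\,]\nu,\beta[$ and $\kappa$ such that $\Vert e^{t(A-S)}\Vert\le\kappa e^{-\mu t}$ for all $t\geq0$, and put $b=\kappa c_1\Vert S\Vert$. We have
$$
E^\pi_{s,t}=e^{(t-s)(A-S)}+\int_s^te^{(t-u)(A-S)}\,(I-K_u)\,S\,E^\pi_{s,u}\,du .
$$
Gronwall's inequality, applied to $e^{\mu(t-s)}\Vert E^\pi_{s,t}\Vert$, and (\ref{gain}) give
$$
\Vert E^\pi_{s,t}\Vert\le\kappa\,e^{bq/\rho}\,e^{-(\mu-b\epsilon)(t-s)} .
$$
The same bound holds for $E_{s,t}$ with $\epsilon=0$. Let $\delta=\min(1,(\mu-\nu)/b)$, so that $\mu-b\epsilon\geq\nu$ when $\epsilon\le\delta$. Then
$$
\Vert E^\pi_{0,t}-E_{0,t}\Vert=\Big\Vert\int_0^tE^\pi_{u,t}\,(P_u-K_u)\,S\,E_{0,u}\,du\Big\Vert
\le\epsilon\,\kappa bq\,e^{2bq/\rho}\int_0^te^{-\nu(t-u)}e^{-\mu u}\,du .
$$
The last integral is at most $e^{-\nu t}/(\mu-\nu)$.
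\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
The model is time-homogeneous, and the increments of $(W,V)$ after time $s$ are independent of $X_s$. So we may take $s=0$.

A standard normal variable $g$ satisfies $\EE[g^{2k}]=1\cdot3\cdots(2k-1)\le k^k$ for integers $k\geq1$. Hence $\EE[|g|^{2n}]^{1/n}\le\lceil n\rceil\le2n$. By Minkowski's inequality, any centred Gaussian vector $N$ therefore satisfies
\begin{equation}\label{gauss}
\EE\big[\Vert N\Vert^{2n}\big]^{1/n}\le\sum_i\EE\big[|N_i|^{2n}\big]^{1/n}\le2n\,\tr\cov(N).
\end{equation}
By Lemma~\ref{lem-cov}, the left side of (\ref{main-c}) is then at most
$$
\Vert E^\pi_{0,t}-E_{0,t}\Vert\,\Vert X_0-x\Vert+\sqrt{2n\,\tr\big(\phi^\pi_t(Q)-\phi_t(Q)\big)} .
$$
Lemma~\ref{lem-exp} bounds the first term, and (\ref{main-a}) bounds the second.
\end{proof}

\section{An application to variance inflation}\label{sec-app}

This section is not part of the proof. It uses the inflation map $\pi(Q)=Q+\epsilon I$, $\epsilon>0$, to show what cannot be improved in Theorem~\ref{main}. For this map $\ricc^\pi=\ricc+\epsilon^2S$.

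\paragraph{The powers of $\epsilon$.}
Take $r=1$, $A=0$ and $R=S=Q=1$. Then $\phi_t(Q)=1$, while $\phi^\pi_t(Q)\to\sqrt{1+\epsilon^2}$. The covariance error thus has exact order $\epsilon^2$. By Lemma~\ref{lem-cov}, the filter error has exact order $\epsilon$.

\paragraph{The dependence on $x$.}
The difference (\ref{split}) is affine in $x$. Its linear part $E^\pi_{0,t}-E_{0,t}$ has derivative $-\epsilon S\neq0$ at $t=0$. No bound on the filters can therefore be uniform in $x$.

\paragraph{The dependence on $Q$.}
The multiplicative bound in (\ref{main-a}) is uniform in $Q$, but no additive bound can be. Take
$$
A=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad R=I,\qquad S=\diag(1,0),\qquad T=\diag(h^{1/2},h^{3/2}),\qquad Q_h=T^{-2}.
$$
The paths $u\mapsto T\phi_{hu}(Q_h)T$ and $u\mapsto T\phi^\pi_{hu}(Q_h)T$ start at $I$. They solve Riccati equations with the same $A$ and $S$, and with $R$ replaced by $\diag(h^2,h^4)$ and by $\diag(h^2,h^4)+\epsilon^2h^2S$ respectively. As $h\to0$, both converge uniformly on $[0,1]$ to the solution for $R=0$, namely
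$$
Z_u=e^{uA}\Big(I+\int_0^ue^{vA'}Se^{vA}\,dv\Big)^{-1}e^{uA'} .
$$
Let $\Ea$ be the transition matrix of $A-Z_uS$. By (\ref{duhamel}),
$$
\big[\phi^\pi_h(Q_h)-\phi_h(Q_h)\big](2,2)=\frac{\epsilon^2}{h}\,\Big[\int_0^1\Ea_{u,1}(2,1)^2\,du+o(1)\Big].
$$
The integral is positive, because $u\mapsto\Ea_{u,1}(2,1)$ has derivative $Z_1(2,1)=18/29$ at $u=1$. Hence $\sup_{t,Q}\Vert\phi^\pi_t(Q)-\phi_t(Q)\Vert=\infty$ for every $\epsilon>0$.

\section*{Appendix}

\subsection*{Proof of Proposition~\ref{prop-are}}

We follow the classical monotone limit argument, with an upper bound supplied by the stabilisation device usually attributed to Bass. Fix $b>\Vert A\Vert$ and set
$$
O=\int_0^\infty e^{-2bt}\,e^{-tA'}Se^{-tA}\,dt .
$$
Then $O>0$ by the null vector condition, and $A'O+OA+2bO=S$. With $G=O^{-1}$ we get
$$
\ricc(aG)=R-2abG-a(a-1)\,GSG\le0
$$
for all large $a$. Lemma~\ref{lem-main}(i) gives $0\le\phi_t(0)\le aG$, and also $\phi_t(0)\le\phi_t(\phi_h(0))=\phi_{t+h}(0)$. So $\phi_t(0)$ increases to a limit $P\geq0$, which is a zero of $\ricc$.

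If $Pv=0$, then $0=v'\ricc(P)v=v'Rv$, so $v=0$. Thus $P>0$. The proof of Proposition~\ref{prop-nominal} uses only the existence of such a $P$. It shows that $\phi_t(Q)\to P$ for every $Q\in\SB_r^+$, which gives uniqueness.\qed

\end{document}
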